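\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\s}[2]{{\langle #1 , #2 \rangle}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Multichannel white noise operators]{Lifshitz tails and the lowest eigenvalues of multichannel white noise operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state energy of a Schr\"odinger operator with white noise potential on a long interval has Gumbel fluctuations. We prove that this remains true for any number of coupled channels and any covariance of the noise. Under a simplicity condition, which every non-degenerate covariance satisfies, we also obtain Poisson statistics for the lowest eigenvalues. Our main result gives the exact low energy asymptotics of the integrated density of states of all these models, including the constant.
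\end{abstract}
\maketitle

\section{Introduction}
A \textit{multichannel white noise operator} is a random Schr\"odinger operator
\begin{equation}
\label{H}
H=-\frac{d^2}{dx^2}+V+\sum_{k=1}^d A_kB_k'(x),
\end{equation}
where $V,A_1,\ldots,A_d$ are constant Hermitian $N\times N$ matrices and the $B_k$ are independent standard Brownian motions. It describes a disordered wire with $N$ transverse modes. Every Gaussian white noise with values in the Hermitian matrices can be written in this way.

The matrix entries lie in $\F=\R$, $\mathbb C$, or $\mathbb H$, and $\beta=1,2,4$ is the real dimension of $\F$. Scalars act on $\F^N$ from the right, and multiplicities are counted over $\F$. We write $v\cdot w=\operatorname{Re}v^*w$. On a bounded interval $I$, we impose Dirichlet conditions and define $H$ by the closed semibounded form
\[
h(u)=\int_I\Bigl(|u'|^2+u\cdot Vu-\sum_k B_k\,(u\cdot A_ku)'\Bigr)\,dx,\qquad u\in H^1_0(I;\F^N).
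\]
Let $\nu(I,E)$ be the number of eigenvalues less than $E$, and denote the eigenvalues on $(0,L)$ by $E_1(L)\le E_2(L)\le\ldots$. The \textit{integrated density of states}
\[
\N(E)=\lim_{L\to\infty}\frac1L\,\E\,\nu((0,L),E)
\]
exists by superadditivity.

The strength of the noise in the direction $v$ is measured by
\[
q(v)=\sum_k(v\cdot A_kv)^2 .
\]
We assume that the noise is not zero, and we rescale $x$ so that $\max_{|v|=1}q(v)=1$. Let $\Sigma$ be the projective space of unit vectors modulo unit scalars. It has real dimension $n=\beta(N-1)$, and we give it the volume $dv$ of the quotient metric (a unit mass if $N=1$). Put $\Sigma_0=\{v\in\Sigma:q(v)=1\}$.

The scalar case $N=1$, $V=0$ is classical. Frisch and Lloyd \cite{FL} and Halperin \cite{Hal} computed $\N$; see \cite{FN} for a rigorous treatment. As $\kappa\to\infty$, their formula shows that $\N(-\kappa^2)$ is asymptotic to
\[
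\N_1(\kappa)=\frac{\kappa}{\pi}\,e^{-8\kappa^3/3}.
\]
McKean \cite{McK} proved that $E_1(L)$ has Gumbel fluctuations, and Dumaz and Labb\'e \cite{DL} proved that the lowest eigenvalues converge to a Poisson process; see also \cite{GMS,Tex}. The basic tool in this work is Sturm oscillation theory, which identifies the eigenvalue count with the number of explosions of a one-dimensional Riccati diffusion.

It is natural to ask for the corresponding results for coupled channels. The Riccati diffusion is then matrix valued. If $V=0$ and the noise is of GOE, GUE, or GSE type, its eigenvalues form a Dyson Brownian motion in a cubic potential \cite{AD,BV}, and this case has received much attention recently. Fyodorov, Le~Doussal, and Ossipov \cite{FLO} estimated the exponential rate of the tail of $\N$ for large $N$. Fyodorov and Le~Doussal \cite{FLD} solved the model with $\beta=2$ by means of free fermions. Fyodorov \cite{Fy} then found $\N$, and the prefactor of its tail, for $\beta=1,2,4$, by a derivation that is in part heuristic. That method applies to infinite samples only, and the counting statistics and first escape rates of finite samples for $\beta=1,4$ appear among the open problems in \cite[Section 13]{Fy}. For a general covariance, the Riccati eigenvalues do not satisfy a closed system, and we know of no earlier limit theorem or formula for the prefactor.

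We answer these questions at low energies, for fixed $N$. The Gumbel law needs no assumptions at all.
\begin{Theorem}
\label{TG}
For every operator \eqref{H}, there are numbers $a_L\sim(\frac38\log L)^{2/3}$ such that, for all $x\in\R$,
\[
\lim_{L\to\infty}\PP\bigl(-4\sqrt{a_L}\,(E_1(L)+a_L)\le x\bigr)=\exp(-e^{-x}).
\]
\end{Theorem}
Poisson statistics can fail. If $V=0$ and the noise is a multiple of the identity matrix, then all eigenvalues have multiplicity $N$. So we ask that two different directions of maximal strength never see exactly the same noise:
\begin{equation}
\tag{S}
v,w\in\Sigma_0,\quad v\cdot A_kv=w\cdot A_kw\ \text{ for all }k\quad\Longrightarrow\quad v\F=w\F .
\end{equation}
This holds whenever the $A_k$ and the identity span the Hermitian matrices, because the numbers $v\cdot A_kv$ then determine $vv^*$. In particular, it holds for every non-degenerate covariance. It also holds for the Anderson model on a strip, which has independent noises on the diagonal only.
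\begin{Theorem}
\label{TP}
Assume {\rm (S)}. Then $L\,\N(-a_L-x/(4\sqrt{a_L}))\to e^{-x}$, and the points
\[
-4\sqrt{a_L}\,(E_j(L)+a_L),\qquad j\ge1,
\]
converge in distribution to the Poisson process with intensity $e^{-x}\,dx$.
\end{Theorem}
It follows that $\nu((0,L),E)$ is asymptotically Poisson with mean $s$ if $L\to\infty$ and $L\N(E)\to s\in(0,\infty)$. In particular, as $E\to-\infty$, the first conjugate point $\inf\{L:E_1(L)<E\}$ is asymptotically exponential with rate $\N(E)$. This point is the first escape time of the Riccati diffusion.

To make these statements explicit, we need $\N$ up to a factor $1+o(1)$. For a unit vector $v$, let
\[
M(v)=\sum_k(v\cdot A_kv)A_k .
\]
Define symmetric operators $M_1,M_2$ on the real $n$-dimensional space $v^\perp=\{w:v^*w=0\}$ by
\[
w\cdot M_1w=w\cdot M(v)w,\qquad w\cdot M_2w=w\cdot M(v)w+2\sum_k(w\cdot A_kv)^2 .
\]
Using real determinants, put
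\begin{equation}
\label{D}
D(v)=\left(\det(1-M_1)\prod_{j\ge2}\frac{\det(1-\tau_jM_1)}{\det(1-\tau_jM_2)}\right)^{1/2},\qquad\tau_j=\frac{2}{j(j+1)} .
\end{equation}
We will see that, under (S), this is a positive continuous function on a closed neighborhood $U\subseteq\Sigma$ of $\Sigma_0$. Here is our main result.
\begin{Theorem}
\label{TL}
Assume {\rm (S)}. Then, as $\kappa\to\infty$,
\[
\frac{\N(-\kappa^2)}{\N_1(\kappa)}\sim\left(\frac{16\kappa^3}{3\pi}\right)^{n/2}\int_UD(v)\exp\left(-\frac83\kappa^3(1-q(v))-4\kappa\,v\cdot Vv\right)dv .
\]
\end{Theorem}
We do not assume that $\Sigma_0$ is a manifold or that the maxima of $q$ are non-degenerate. This matters already for $N=2,3$. We will give examples in which the quotient grows like $\kappa^{3/4}$ or $\kappa^{3/2}\log\kappa$.

For invariant noise, the integral can be evaluated. Let $0\le\rho<1$. Take as the $A_k$ the matrix $\sqrt\rho\,1$, together with $\sqrt{1-\rho}$ times an orthonormal basis of the Hermitian matrices with respect to $\operatorname{Re}\operatorname{tr}(AB)$.
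\begin{Corollary}
\label{CI}
For this noise and $V=0$, we have $\N(-\kappa^2)\sim C_0\kappa^\gamma e^{-8\kappa^3/3}$, where $\gamma=1+3n/2$ and
\[
C_0=\frac{\Gamma(\beta/2)}{\pi\,\Gamma(\beta N/2)}\bigl(16F(\rho)\bigr)^{n/2},\qquad F(\rho)=-\frac{\cos\left(\frac\pi2\sqrt{1+8\rho}\right)}{2\pi\rho},\quad F(0)=1 .
\]
The points
\[
\frac83(-E_j(L))_+^{3/2}-\log(C_0L)-\frac\gamma3\log\Bigl(\frac38\log L\Bigr)
\]
converge to the Poisson process with intensity $e^{-x}\,dx$.
\end{Corollary}
For $\rho=0$, this proves the leading term of the tail formula of \cite{Fy} in all three symmetry classes. The case $\beta=1$, $\rho=1/3$ is the Hessian of an elastic line in a random medium \cite{FLO}.

There are two things we do not do. Our estimates are not uniform in $N$, so they say nothing about the large $N$ edge regime of \cite{FLD,Fy}. Also, when (S) fails, we identify $a_L$ only to leading order.

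The picture behind Theorem \ref{TL} is the optimal fluctuation method of Halperin and Lax \cite{HL} and Zittartz and Langer \cite{ZL}: a very low eigenvalue is caused by a well of shape $\sech^2$. In the invariant case, \cite{Fy} explains the prefactor by integrating over the orientation of this well. A rigorous Laplace method for the scalar operator on a circle was given in \cite{CRR}. We will use the likelihood ratio identity of Siegmund and Yakir \cite{SY,NSY}, which does not require coordinates on $\Sigma_0$.

Section 2 contains some rough estimates. In Section 3, we combine them with Ehrhard's inequality to prove Theorems \ref{TG} and \ref{TP}. We prove Theorem \ref{TL} in Section 4 and discuss examples in Section 5.

\section{The Birman--Schwinger operator}
We need two facts about Gaussian measures; see \cite[Chapter 4]{Bog}. The first is the concentration inequality of Borell and Tsirelson, Ibragimov, and Sudakov. If $Y$ is the almost surely finite supremum of a separable Gaussian process, not necessarily centered, with variances at most $\sigma^2$, then
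\begin{equation}
\label{conc}
\PP(Y\ge\E Y+x)\le e^{-x^2/(2\sigma^2)}\qquad(x\ge0).
\end{equation}
The second is a form of Ehrhard's inequality \cite{Ehr}. If $Y$ is a continuous convex function of a Gaussian vector in a separable Banach space, then $a\mapsto\Phi^{-1}(\PP(Y\le a))$ is concave. Here $\Phi$ is the standard normal distribution function.

View $\mathcal H=H^1(\R;\F^N)$ as a real Hilbert space, with $\|u\|^2=\int(|u'|^2+|u|^2)$. All our operators on $\mathcal H$ will commute with the action of $\F$. Constants $c,C>0$ may depend on $V$ and the $A_k$. For large $\kappa$, put
\[
t=\frac4{\sqrt3}\,\kappa^{3/2},\qquad\text{so that}\quad\frac{t^2}2=\frac83\kappa^3 .
\]
For compactly supported $u\in\mathcal H$, let
\[
X(u)=\frac4{\sqrt3}\left(\sum_k\int u\cdot A_ku\,dB_k-\kappa^{-1/2}\int u\cdot Vu\,dx\right).
\]
The $B_k$ are now two-sided, and the integrals are defined pathwise by integration by parts.

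Given an interval $I$ of length $\ell$, let $P_I$ be the orthogonal projection of $\mathcal H$ onto $H_0^1(I)$. Define a self-adjoint operator $K=K_I$ by $\s u{Ku}=X(P_Iu)$. We denote the top of its spectrum by $\lambda=\lambda_I$, and the number of its eigenvalues greater than $t$ by $\nu$. Observe that $\|\E K\|\le Ct^{-1/3}$.

The change of variable $x\mapsto\kappa x$ transforms $h(u)+\kappa^2\|u\|_2^2$ into a form with the law of $\kappa(\|u\|^2-X(u)/t)$. So, by the min-max principle,
\begin{equation}
\label{BS}
\nu((0,b),-\kappa^2)\ \text{ has the same law as }\nu,\qquad\ell=\kappa b .
\end{equation}
\begin{Lemma}
\label{L1}
Let $2\le\ell\le e^{t^2}$. Then $K$ is compact, $\E\|K\|\le C\sqrt{\log\ell}$, and, for large $t$ and every event $\mathcal A$,
\begin{equation}
\label{count}
\E[\nu;\mathcal A]\le C\ell t^2\,\PP(\mathcal A)+e^{-t^3}.
\end{equation}
\end{Lemma}
\begin{proof}
Let $\Xi=1+\max|B_k(x)-B_k(j)|$, where the maximum is over all $k$, all integers $j$ within distance $1$ of $I$, and $|x-j|\le1$. Then $\PP(\Xi>x)\le C\ell e^{-cx^2}$. Use a partition of unity subordinate to the intervals $(j-1,j+1)$, and integrate each piece by parts against $B_k-B_k(j)$. This gives
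\[
|X(u)|\le C\,\Xi\,\|u\|\,\|u\|_2,\qquad u\in H^1_0(I),
\]
and the first two claims follow. On the spectral subspace of $K$ for $(t,\infty)$, we obtain $\|u'\|_2\le C\Xi\|u\|_2$. Comparison with the Dirichlet Laplacian shows that $\nu\le C\ell\,\Xi$. Now distinguish the cases $\Xi\le t^2$ and $\Xi>t^2$.
\end{proof}
The variance of $X(u)$ is
\[
Q(u)=\frac{16}3\int q(u(x))\,dx=\|W_u\|_2^2,\qquad W_u=\frac4{\sqrt3}(u\cdot A_ku)_{k=1}^d,
\]
and these expressions make sense for all $u\in\mathcal H$. To describe the maximizers, we introduce
\[
\varphi(x)=\sqrt{3/8}\,\sech x,\qquad u_\theta(x)=\varphi(x-y)v,\qquad\theta=(y,v),
\]
for $y\in\R$ and $|v|=1$. A calculation shows that
\[
\|\varphi\|=1,\qquad\|\varphi'\|^2=\frac35,\qquad\int\varphi^2=\frac34,\qquad\int\varphi^4=\frac3{16},
\]
where the norms are those of $H^1$. Thus $Q(u_\theta)=q(v)$.
\begin{Lemma}
\label{L2}
If $\|u\|\le1$, then $Q(u)\le1$. If $\|u_i\|=1$ and $Q(u_i)\to1$, then suitable translates of a subsequence converge in $\mathcal H$ to $\varphi v$, with $q(v)=1$.
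\end{Lemma}
\begin{proof}
The sharp inequality of Sz.-Nagy \cite{Nagy} says that $\frac{16}3\int f^4\le\|f\|^4$ for real $f\in H^1(\R)$, with equality only for multiples of translates of $\varphi$. Normalized maximizing sequences are precompact in $H^1$ up to translations \cite{Lions}. Since $q(u)\le|u|^4$ and $\||u|\|\le\|u\|$, we have $Q\le1$ on the unit ball.

In the second claim, we may now assume that $|u_i|\to\varphi$ and that $u_i\to u$ weakly. Then $u=\varphi w$ with $|w(x)|=1$, and $1\ge\|u\|^2=1+\int\varphi^2|w'|^2$. So $w$ is constant, the convergence is in norm, and $q(w)=1$.
\end{proof}
Write $X_\theta=\s{u_\theta}{Ku_\theta}$. This depends on $v$ only through its class in $\Sigma$. Suppose that $(y-t,y+t)\subseteq I$. A cutoff near the endpoints of $I$ shows that $\|u_\theta-P_Iu_\theta\|\le Ce^{-t}$, and hence
\begin{equation}
\label{mv}
\Var X_\theta=q(v)+O(e^{-t}),\qquad t\,\E X_\theta=-4\kappa\,v\cdot Vv+o(1)=O(t^{2/3}).
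\end{equation}

We call $\ell$ \textit{long} if $t^{4/3}\le\log\ell\le t^{5/3}$. The lower bound will make the endpoints of $I$ unimportant, while the upper bound ensures that $\E\|K\|=o(t)$.
\begin{Lemma}
\label{L3}
The following estimates hold for large $t$, uniformly in $\ell$.

(a) If $2\le\ell\le t^3$, then $\PP(\lambda>t-1)+\E\nu\le\exp(-t^2/2+t^{5/4})$.

(b) If $\ell$ is long, then
\[
\ell\exp(-t^2/2-Ct^{2/3})\le\PP(\lambda>t)\le\exp(-t^2/2+o(t^2)).
\]

(c) If $\ell$ is long and {\rm (S)} holds, then $\E[\nu;\nu\ge2]\le\exp(-(1+c)t^2/2)$.
\end{Lemma}
\begin{proof}
Part (a) and the upper bound in (b) follow from \eqref{conc} and Lemmas \ref{L1}, \ref{L2}. For the lower bound, consider an interval of length $2t$, let $y$ be its midpoint, and take $v\in\Sigma_0$. By \eqref{mv}, the event $\lambda>t$ has probability at least $\exp(-t^2/2-Ct^{2/3})$ for this interval. Now $I$ contains $\lfloor\ell/(2t)\rfloor$ disjoint intervals of this kind, the corresponding events are independent, and $\lambda_I$ increases with $I$.

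If $\nu\ge2$, then there are unit vectors $u,\tilde u\in H^1_0(I)$ with $\tilde u\perp u\F$ and $(X(u)+X(\tilde u))/2>t$. Thus (c) will follow from \eqref{conc}, \eqref{count} if
\[
\sup\|W_u+W_{\tilde u}\|_2<2,
\]
where the supremum is over all unit vectors in $\mathcal H$ with $\tilde u\perp u\F$. Otherwise, there is a sequence of such pairs with $Q(u),Q(\tilde u)\to1$ and $W_u-W_{\tilde u}\to0$. Apply Lemma \ref{L2} to both members. The two translations must stay at a bounded distance from each other. So, after a common translation, a subsequence converges to a pair $u_{(y,v)},u_{(\tilde y,\tilde v)}$ with $v,\tilde v\in\Sigma_0$ and the same $W$. Then $y=\tilde y$, and $v\cdot A_kv=\tilde v\cdot A_k\tilde v$ for all $k$. Since $\tilde v\perp v\F$, this contradicts (S).
\end{proof}
We call a quantity \textit{negligible} if it is $o(\PP(\lambda>t))$, uniformly for long $\ell$. By (b), the right-hand sides in (a) and (c) are negligible, for any $c>0$.

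\section{The lowest eigenvalues}
Let $\kappa_0\to\infty$, and let $b$ be any length with $\log b\sim\kappa_0^{9/4}$. Then $\ell=\kappa b$ is long for all $\kappa\in[\kappa_0/2,2\kappa_0]$. Put
\[
p(a)=\PP(E_1(b)<-a).
\]
At this point, we only know the leading term of $\log p$. Convexity turns this into much finer information.
\begin{Lemma}
\label{L4}
If $a\sim\kappa_0^2$ and $4\kappa_0(a'-a)\to x\in\R$, then $p(a')/p(a)\to e^{-x}$. Moreover, $p$ is continuous on $(\kappa_0^2/4,4\kappa_0^2)$.
\end{Lemma}
\begin{proof}
The variable $-E_1(b)$ is an everywhere finite supremum of continuous affine functions of the path $(B_k)\in C([0,b];\R^d)$. So it is convex and continuous, and $f(a)=\Phi^{-1}(1-p(a))$ is concave. By \eqref{BS} and Lemma \ref{L3}(b),
\[
f(a)=(1+o(1))\frac4{\sqrt3}\,a^{3/4},
\]
uniformly on $[\kappa_0^2/4,4\kappa_0^2]$. In particular, $f$ is finite there, and thus continuous in the interior.

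The one-sided derivatives of $f$ at $a$ lie between the slopes of the chords over $[a,(1+\epsilon)a]$ and $[(1-\epsilon)a,a]$. Sending first $\kappa_0\to\infty$ and then $\epsilon\to0$, we see that they are asymptotic to $\sqrt3\,\kappa_0^{-1/2}$ whenever $a\sim\kappa_0^2$. Hence $f(a)(f(a')-f(a))\to x$. Now use $1-\Phi(f)\sim e^{-f^2/2}/(\sqrt{2\pi}f)$.
\end{proof}
Next, cut $(0,mb)$ into the blocks $I_i=((i-1)b,ib)$, and let $J_i=(ib-\kappa_0,ib+\kappa_0)$ for $1\le i<m$. With $a^-=a-3\kappa_0^{-2}$, we have
\begin{equation}
\label{IMS}
\sum_i\nu(I_i,-a)\le\nu((0,mb),-a)\le\sum_i\nu(I_i,-a^-)+\sum_i\nu(J_i,-a^-).
\end{equation}
The first inequality is Dirichlet bracketing. For the second, take Lipschitz functions $\chi$ on $(0,mb)$, one for each $I_i$ or $J_i$ and vanishing outside that interval, with $\sum\chi^2=1$ and $\sum\chi'^2\le3\kappa_0^{-2}$. Pieces of sines and cosines will do. The map $u\mapsto(\chi u)_\chi$ is an $L^2$ isometry, and
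\[
\sum h(\chi u)=h(u)+\int\sum\chi'^2|u|^2 .
\]
So the min-max principle gives the claim.

If $a\sim\kappa_0^2$, then Lemmas \ref{L4} and \ref{L3}(a) show that
\begin{equation}
\label{3.2}
p(a^-)\sim p(a),\qquad\E\,\nu(J_i,-a^-)=o(p(a)).
\end{equation}
\begin{proof}[Proof of Theorem \ref{TG}]
Take $\kappa_0=(\frac38\log L)^{1/3}$, $m=\lceil L\exp(-\kappa_0^{9/4})\rceil$, and $b=L/m$. By Lemma \ref{L3}(b) and the continuity of $p$, there is an $a_L\sim\kappa_0^2$ with $p(a_L)=1/m$. Let $a=a_L+x/(4\sqrt{a_L})$. Then $mp(a)$ and $mp(a^-)$ both converge to $e^{-x}$. The blocks are independent, so \eqref{IMS}, \eqref{3.2} give
\[
(1-p(a^-))^m-o(1)\le\PP(E_1(L)\ge-a)\le(1-p(a))^m .
\]
Both bounds converge to $\exp(-e^{-x})$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{TP}]
Under (S), Lemma \ref{L3}(c) shows that $\E\,\nu(I_i,-a)\sim p(a)$ if $a\sim\kappa_0^2$. Take expectations in \eqref{IMS}, divide by $m$, and let $m\to\infty$ with $b$ fixed. Together with \eqref{3.2}, this yields
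\begin{equation}
\label{Np}
b\,\N(-a)\sim p(a)\qquad(a\sim\kappa_0^2,\ \log b\sim\kappa_0^{9/4}).
\end{equation}
Now choose $m,b,a$ as in the previous proof. Then $L\N(-a)\sim mp(a)\to e^{-x}$.

By the same estimates, $\nu((0,L),-a)$ exceeds the number of blocks with $\nu(I_i,-a)\ge1$ by a non-negative integer whose expectation is $o(1)$. So the two counts agree with probability $1-o(1)$, simultaneously for any finite set of values of $x$. The ground state energies of the blocks are independent and identically distributed. The Poisson limit theorem for multinomial distributions therefore gives the joint convergence of the numbers of points in the half lines $(x,\infty)$, as required.
\end{proof}

\section{The Lifshitz tail}
We assume (S) throughout this section. By \eqref{BS} and \eqref{Np}, Theorem \ref{TL} is a consequence of the following statement.
\begin{Proposition}
\label{P}
As $t\to\infty$, uniformly for long $\ell$,
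\[
\PP(\lambda>t)\sim\frac\ell\pi\left(\frac{t^2}\pi\right)^{n/2}e^{-t^2/2}\int_UD(v)\,e^{-\frac12t^2(1-q(v))-4\kappa v\cdot Vv}\,dv .
\]
\end{Proposition}
We begin with some linear algebra. For unit vectors, the Cauchy--Schwarz inequality gives $|w\cdot M(v)w|\le\sqrt{q(v)q(w)}$, so $\|M(v)\|\le1$. Let $v\in\Sigma_0$. Then $M(v)v=v$, and the case of equality, together with (S), shows that this eigenvalue is simple. For small $\zeta\in v^\perp$, expansion of $q$ gives
\begin{equation}
\label{hess}
q\left(\frac{v+\zeta}{|v+\zeta|}\right)=1-2\,\zeta\cdot(1-M_2)\zeta+O(|\zeta|^3).
\end{equation}
Consequently, on the compact set $\Sigma_0$,
\begin{equation}
\label{MM}
-1\le M_1\le M_2\le1,\qquad M_1\le1-c .
\end{equation}
Since $\tau_j\le1/3$ for $j\ge2$, it follows that $D$ is positive and continuous near $\Sigma_0$, as we claimed in the introduction.

Define $S_\theta$ on $\mathcal H$ by
\[
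\s u{S_\theta u}=\int W_u\cdot W_{u_\theta}=\int2\sech^2(x-y)\,u\cdot M(v)u\,dx .
\]
Whenever $\theta$ is fixed, we move the origin to $y$. Then $S_\theta=T\otimes M(v)$, where $T$ is the compact injective operator on $H^1(\R;\R)$ with form $\int2\sech^2x\,f^2$. The equation $Tf=\tau f$ reads
\[
-f''+f=\frac2\tau\,\sech^2x\,f .
\]
For $\tau=\tau_j$, $j\ge1$, it is solved by the associated Legendre function $P_j^1(\tanh x)$, which has $j-1$ zeros. By Sturm's oscillation theorem, these are all the eigenfunctions. We normalize them to obtain an orthonormal basis $e_j$, with $e_1=\varphi$ and $e_2=-\sqrt{5/3}\,\varphi'$. For $v\in\Sigma_0$, we conclude that $S_\theta$ has the simple eigenvalue $1$, with eigenvector $u_\theta$, and that the rest of its spectrum lies below $1-c$.

Let $\Pi$ be the projection onto $\varphi\F^N$. It commutes with $S_\theta$ for \textit{every} $v$, and this is the reason why degenerate maxima of $q$ will cause no trouble. Given an operator $R=(1-\Pi)R\Pi$, expand $R(\varphi v)=\sum_{j\ge2}e_jr_j$, with $r_j\in\F^N$, and put
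\[
\Delta_v(R)=\sum_{j\ge2}r_j\cdot(1-\tau_jM(v))^{-1}r_j-\frac32(r_2\cdot v)^2 .
\]
This is a bounded quadratic form in $R$, and $|\Delta_v(R)-\Delta_w(R)|\le C|v-w|\,\|R\|^2$.

For $I=(0,\ell)$, let $I'=(t,\ell-t)$ and $I''=(t+1,\ell-t-1)$. Let $U_\eta=\{v\in\Sigma:q(v)\ge1-\eta\}$, and define
\[
Z=\int_{I'\times\Sigma}e^{tX_\theta}\,d\theta,\qquad\omega(v)=\pi^{-(n+1)/2}\Bigl(\frac25\det(1-M_1)\Bigr)^{1/2},
\]
with $d\theta=dy\,dv$. Our first lemma compares $Z$ with $e^{t\lambda}$. It is deterministic: $K$ can be any compact self-adjoint operator here, with $\lambda,X_\theta,Z$ defined in terms of $K$ as before.
\begin{Lemma}
\label{L5}
Let $\epsilon>0$. If $\eta>0$ is small enough, then the following holds for all large $t$ and long $\ell$. Suppose that $\theta\in I''\times U_\eta$ and $\|K/t-S_\theta\|\le\eta$, and let $R=(1-\Pi)K\Pi$. Then $K$ has a unit eigenvector for $\lambda$ within distance $1/2$ of $u_\theta$, and
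\[
\left|\log\frac{e^{t\lambda}}{\omega(v)t^{n+1}Z}-\Delta_v(R)\right|\le\epsilon(1+\|R\|^2).
\]
\end{Lemma}
\begin{proof}
In this proof, $o(1)$ refers to the limit $t\to\infty$ followed by $\eta\to0$, and it is uniform in everything else. The vector $v$ is within $o(1)$ of $\Sigma_0$, and $S_\theta,\omega,\Delta_v$ depend continuously on $v$. So we may assume that $v\in\Sigma_0$, at the price of replacing $\eta$ by a larger number that still tends to zero. Write $S=S_\theta$ and $M=M(v)$. The claim about the eigenvector follows from the spectral gap of $S$.

Let $u=u_\theta+o(1)$ be any unit vector, and let $K'$ be the compression of $K$ to $(u\F)^\perp$. Then $\lambda-K'\ge ct$. The vector $r=Ku-\s u{Ku}u$ is orthogonal to $u\F$. Writing a top eigenvector as $u+f$, with $f\perp u\F$, and solving for $f$, we find that
\begin{equation}
\label{schur}
\lambda-\s u{Ku}=\s r{(\lambda-K')^{-1}r}\le\frac Ct\|r\|^2 .
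\end{equation}
We apply this to a top eigenvector $u=\varphi w_0$ of $\Pi K\Pi$, with eigenvalue $\mu$. We have $\mu=t(1+O(\eta))$, and we can take $w_0=v+O(\eta)$. Then
\[
r=Ru=\sum_{j\ge2}e_jr_j+o(\|R\|).
\]
This vector lies in the range of $1-\Pi$, on which $\|S\|\le1/3$. The vector $f_0=(1-S)^{-1}r$ lies in the same subspace, and $t^{-1}(\lambda-K')f_0=r+o(\|r\|)$. Thus \eqref{schur} gives
\begin{equation}
\label{lam}
t(\lambda-\mu)=\sum_{j\ge2}r_j\cdot(1-\tau_jM)^{-1}r_j+o(\|R\|^2).
\end{equation}

Now consider $Z$. Call the variable of integration $\theta'=(y',w)$. Near $w_0$, use the coordinates $w=(w_0+\zeta)/|w_0+\zeta|$ with $\zeta\in w_0^\perp$. In the region $|y'|,|\zeta|\le\eta^{1/3}$, we have $dw=(1+o(1))\,d\zeta$ and
\[
\xi:=u_{\theta'}-u=\sqrt{3/5}\,y'e_2v+\varphi\zeta+o(|y'|+|\zeta|).
\]
Both $u$ and $u+\xi$ are unit vectors, so
\[
X_{\theta'}-\mu=2\s r\xi-\s\xi{(\mu-K)\xi}.
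\]
Recall that $\Pi r=0$, that $\mu-K=t(1-S+O(\eta))$, and that $\tau_2=1/3$. It follows that
\begin{align*}
t(X_{\theta'}-\mu)={}&2\sqrt{3/5}\,(r_2\cdot v)\,ty'-\frac25t^2y'^2-t^2\,\zeta\cdot(1-M)\zeta\\
&+o\bigl(\|R\|^2+t^2y'^2+t^2|\zeta|^2\bigr).
\end{align*}
The form $1-M$ is uniformly positive on $w_0^\perp$, and its determinant there is $(1+o(1))\det(1-M_1)$. So the integrand of $Z$ lies between two Gaussians. Since $\|R\|\le\eta t$, their centers are at distance $O(\eta)$ from the origin, and their widths are $O(1/t)$. Our region therefore contains almost all of their mass, and it contributes
\begin{equation}
\label{ZZ}
\frac1{\omega(v)t^{n+1}}\exp\Bigl(t\mu+\frac32(r_2\cdot v)^2+o(1+\|R\|^2)\Bigr)
\end{equation}
to $Z$. To handle the remaining $\theta'$, observe that
\[
\s{u_{\theta'}}{Su_{\theta'}}=(w\cdot Mw)\,\frac{16}3\int\varphi^2(x)\varphi^2(x-y')\,dx .
\]
This function tends to zero as $|y'|\to\infty$. It takes its maximum $1$ only at $(0,v)$, and that maximum is non-degenerate. Hence, outside our region,
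\[
X_{\theta'}\le t(1-c\eta^{2/3}+\eta)\le\mu-\eta t .
\]
These points contribute at most $C\ell e^{t\mu-\eta t^2}$. This is small compared to \eqref{ZZ}, because $\log\ell=o(t^2)$ and $\|R\|^2\le\eta^2t^2$. Now combine \eqref{lam} and \eqref{ZZ}.
\end{proof}
The random operator $R$ will turn out to be close to the operator $R_\infty=(1-\Pi)R_\infty\Pi$ given by
\begin{equation}
\label{Rinf}
R_\infty(\varphi w)=\sum_{j\ge2}\sqrt{\tau_j}\,e_j\sum_kg_{jk}A_kw,
\end{equation}
with independent standard normal variables $g_{jk}$.
\begin{Lemma}
\label{L6}
For $v\in\Sigma_0$, we have $\E\exp(\frac32\Delta_v(R_\infty))\le C$ and
\[
\frac{\omega(v)}{\sqrt{2\pi}}\,\E\exp\Delta_v(R_\infty)=\pi^{-1-n/2}D(v).
\]
\end{Lemma}
\begin{proof}
The vectors $r_j=\sqrt{\tau_j}\sum_kg_{jk}A_kv$ are independent. They lie in $\R v\oplus v^\perp$, since $v^*A_kv$ is real. Their two components are independent because $M(v)v=v$, and these have covariances $\tau_j$ and $\tau_j(M_2-M_1)/2$, respectively. The last term of $\Delta_v$ exactly cancels the contribution of the $v$ component of $r_2$.

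So $\Delta_v(R_\infty)$ is a sum of squares of independent standard normal variables, with non-negative coefficients whose sum is bounded. The $v$ components give the coefficients $\tau_j/(1-\tau_j)\le1/5$, $j\ge3$. By \eqref{MM}, the other coefficients do not exceed
\[
\max_{j\ge2}\,\max_{|a|\le1}\frac{\tau_j(1-a)}{2(1-\tau_ja)}=\frac14 .
\]
This proves the first claim. Gaussian integration gives
\[
\bigl(\E\exp\Delta_v(R_\infty)\bigr)^2=\prod_{j\ge3}\frac{1-\tau_j}{1-3\tau_j}\;\prod_{j\ge2}\frac{\det(1-\tau_jM_1)}{\det(1-\tau_jM_2)} .
\]
The first product equals $\prod_{j\ge3}\frac{(j-1)(j+2)}{(j-2)(j+3)}=5$, and the formula follows.
\end{proof}
\begin{proof}[Proof of Proposition \ref{P}]
Fix a small $\epsilon>0$. Choose $\eta\le\epsilon/4$ as in Lemma \ref{L5}, with $U_\eta\subseteq U$, and put $\delta=\eta^2/4$.

We first discard some unlikely ways of achieving $\lambda>t$. Let $\mathcal A$ be the event that $\lambda>t$, that $Z\ge e^{(1-\delta)t^2}$, and that no unit eigenvector for $\lambda$ is within $1/2$ of a $u_\theta$ with $y\notin I''$. We claim that $\PP(\lambda>t)-\PP(\mathcal A)$ is negligible.

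Suppose that $\lambda>t$, and let $\psi$ be a unit eigenvector for $\lambda$. Assume first that $\|\psi-u_\theta\|\le1/2$, with $y\le t+1$. Let $\chi$ be the piecewise linear cutoff that equals $1$ on $x\le2t$ and $0$ on $x\ge3t$. Then $\|\chi\psi\|\ge1/3$. Testing the eigenvalue equation with $\chi^2\psi$, we obtain
\[
X(\chi\psi)=\lambda\Bigl(\|\chi\psi\|^2-\int\chi'^2|\psi|^2\Bigr)\ge\lambda(1-9t^{-2})\|\chi\psi\|^2 .
\]
So $\lambda_{(0,3t)}>t-1$, and this has negligible probability by Lemma \ref{L3}(a). The right endpoint is treated in the same way.

By Lemma \ref{L2}, $Q$ stays away from $1$ on the set of unit vectors whose distance from all $u_\theta$ is at least $\delta/20$. So \eqref{conc} shows that, after discarding another event of negligible probability, we have $\|K\|\le2t$ and $\|\psi-u_\theta\|<\delta/20$ for some $\theta$. We now know that $y\in I''$. On a ball of fixed radius about $\theta$, we have $\|\psi-u_{\theta'}\|\le\delta/10$ and thus $X_{\theta'}\ge(1-2\delta/5)t$. Hence $Z\ge e^{(1-\delta)t^2}$ for large $t$, and our claim follows.

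Next, we change the measure. Let $\PP_\theta$ have the density $e^{tX_\theta}/\E e^{tX_\theta}$ with respect to $\PP$. By the definition of $Z$, every event $\mathcal E$ satisfies the Siegmund--Yakir identity
\begin{equation}
\label{SY}
\PP(\mathcal E)=\int_{I'\times\Sigma}\E e^{tX_\theta}\;\E_\theta[Z^{-1};\mathcal E]\,d\theta .
\end{equation}
From \eqref{mv}, we have
\begin{equation}
\label{mgf}
\E e^{tX_\theta}=(1+o(1))\exp\bigl(t^2q(v)/2-4\kappa\,v\cdot Vv\bigr).
\end{equation}
By the Cameron--Martin formula, the law of $K$ under $\PP_\theta$ is that of $K+t\widetilde S$ under $\PP$, where
\[
\s u{\widetilde Su}=\int W_{P_Iu}\cdot W_{P_Iu_\theta} .
\]
For $y\in I'$, we have $\|\widetilde S-S_\theta\|\le Ce^{-t}$. Indeed, $P_Iu_\theta$ may be replaced by $u_\theta$ with this error. Moreover, a unit vector $f\perp H_0^1(I)$ solves $f''=f$ on $I$. Thus $|f(x)|\le Ce^{-\operatorname{dist}(x,\R\setminus I)}$, and $\|S_\theta(1-P_I)\|\le Ce^{-t}$.

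Let $\mathcal G_\theta$ be the event that $\|K/t-S_\theta\|\le\eta$. By \eqref{conc} and Lemma \ref{L1}, its complement has $\PP_\theta$ probability at most $e^{-\eta^2t^2/3}$. Apply \eqref{SY} to $\mathcal A$, and use the lower bound on $Z$. The contribution of the $v\notin U_\eta$ and that of the complement of $\mathcal G_\theta$ are together at most
\[
e^{-t^2/2+\delta t^2+o(t^2)}\bigl(e^{-\eta t^2/2}+e^{-\eta^2t^2/3}\bigr),
\]
which is negligible. If $v\in U_\eta$ and $y\in I'\setminus I''$, then $\mathcal A\cap\mathcal G_\theta=\emptyset$, again by the spectral gap of $S_\theta$. This proves one inequality in
\begin{equation}
\label{red}
\PP(\lambda>t)\sim\int_{I''\times U_\eta}\E e^{tX_\theta}\,J(\theta)\,d\theta,\qquad J(\theta)=\E_\theta[Z^{-1};\lambda>t,\ \mathcal G_\theta].
\end{equation}
The other one follows from \eqref{SY}, applied to $\{\lambda>t\}$.

To evaluate $J(\theta)$, we integrate out one Gaussian variable. Let $\sigma^2=\Var X_\theta$ and $g=(X_\theta-\E X_\theta)/\sigma$. Under $\PP$, we can write
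\[
K=\E K+\sigma^{-1}g\widetilde S+K^1,
\]
where $K^1$ is centered and independent of $g$, and $\s{u_\theta}{K^1u_\theta}=0$. Put
\[
K(s)=\E K+(t+s/\sigma)\widetilde S+K^1,
\]
and define $\lambda(s),Z(s),R(s)$ accordingly. Then
\begin{equation}
\label{Js}
J(\theta)=\E\int_{G}\frac{e^{-s^2/2}}{\sqrt{2\pi}}\;\frac{e^{t\lambda(s)}}{Z(s)}\;e^{-t\lambda(s)}\,1_{\{\lambda(s)>t\}}\,ds,
\end{equation}
where $G=\{s:\|K(s)/t-S_\theta\|\le\eta\}$.

The set $G$ is an interval, and testing with $u_\theta$ shows that $G\subseteq[-t,t]$. Since $S_\theta$ commutes with $\Pi$, we have $R(s)=R+O(te^{-t})$ on $G$, where now $R=R(0)$. By Lemma \ref{L5}, the quotient $e^{t\lambda(s)}/Z(s)$ lies between $\omega(v)t^{n+1}Y_-$ and $\omega(v)t^{n+1}Y_+$, with
\[
Y_\pm=\exp\bigl(\Delta_v(R)\pm2\epsilon(1+\|R\|^2)\bigr).
\]
These bounds do not depend on $s$. The convex function $\lambda(s)$ has derivative $\s\psi{\widetilde S\psi}/\sigma$ almost everywhere on $G$, where $\psi$ is a unit top eigenvector. On $G$, we have $\lambda(s)\ge(1-2\eta)t$, so $1-3\eta\le\s\psi{S_\theta\psi}\le1$. Thus $|\lambda'(s)-1|\le\epsilon$ for large $t$. Using $\lambda$ as the variable of integration in \eqref{Js}, we obtain
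\begin{equation}
\label{up}
J(\theta)\le\frac{\omega(v)t^ne^{-t^2}}{(1-\epsilon)\sqrt{2\pi}}\,\E Y_+ .
\end{equation}

We prove a matching lower bound when $1-q(v)\le t^{-7/6}$. For this, and for the evaluation of $\E Y_\pm$, we need to describe $K\Pi$. Given $f\in L^2(\R)$, let $z_k[f]$ be the Gaussian vector in $H^1(\R;\R)$ with
\[
\s e{z_k[f]}=\frac4{\sqrt3}\int ef\,dB_k\qquad(e\in H^1).
\]
The reproducing kernel of $H^1$ is $e^{-|x-x'|}/2$, so $\E\|z_k[f]\|^2=\frac83\|f\|_2^2$. We have
\begin{equation}
\label{Kz}
(K-\E K)(\varphi w)=\sum_k\bigl(P_Iz_k[P_I\varphi]\bigr)A_kw .
\end{equation}
By Jensen's inequality, it follows that $\E\|K^1u_\theta\|^2\le C$, and similarly $\E\|K^1\|=o(t)$. So the event
\[
\mathcal B=\bigl\{\|K^1\|\le\eta t/2,\ \|K^1u_\theta\|\le t^{1/4}\bigr\}
\]
has probability $1-o(1)$. On $\mathcal B$, we have $[-1,1]\subseteq G$ and $\s{u_\theta}{K(0)u_\theta}=t+O(t^{-1/6})$. Since $|M(v)v-q(v)v|^2\le1-q(v)^2$, we also have
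\[
\|K(0)u_\theta-tq(v)u_\theta\|^2\le Ct^{5/6}.
\]
Now \eqref{schur}, with $u=u_\theta$, shows that $\lambda(0)=t+O(t^{-1/6})$. Therefore $\lambda(s)$ runs through $[t,t+t^{-1/2}]$ while $s$ stays within $o(1)$ of zero, and \eqref{Js} gives
\begin{equation}
\label{low}
J(\theta)\ge(1-o(1))\frac{\omega(v)t^ne^{-t^2}}{(1+\epsilon)\sqrt{2\pi}}\,\E[Y_-;\mathcal B].
\end{equation}

It remains to find the expectations in \eqref{up}, \eqref{low}. The covariance operator of $z_k[\varphi]$ is $T$. So if we delete the projections $P_I$ from \eqref{Kz} and apply $1-\Pi$, then we obtain a realization of \eqref{Rinf}. It satisfies
\[
\|R-R_\infty\|\le C\sum_k\bigl\|P_Iz_k[P_I\varphi]-z_k[\varphi]\bigr\|+C|g|e^{-t}+Ct^{-1/3}.
\]
With the origin at $y$, we have $P_I\ge P_{(-t,t)}$, and these latter projections converge strongly to $1$. Hence the Gaussian vectors on the right-hand side tend to zero in mean square, uniformly in $\theta$ and $\ell$.

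Choose a $v_0\in\Sigma_0$ closest to $v$, and put $\Theta_\pm=\log Y_\pm-\Delta_{v_0}(R_\infty)$. Then
\[
|\Theta_\pm|\le C(\epsilon+|v-v_0|)(1+\|R_\infty\|^2)+C\epsilon^{-1}\|R-R_\infty\|^2 .
\]
A centered Gaussian vector $z$ in a Hilbert space satisfies $\E e^{a\|z\|^2}\le(1-2a\E\|z\|^2)^{-1/2}$ if $0\le2a\E\|z\|^2<1$. It follows that $e^{\Theta_\pm}\to1$ in $L^3$, uniformly, when first $t\to\infty$ and then $\epsilon\to0$. By Lemma \ref{L6}, $\exp\Delta_{v_0}(R_\infty)$ is bounded in $L^{3/2}$. So H\"older's inequality shows that both $\E Y_+$ and $\E[Y_-;\mathcal B]$ equal $\E\exp\Delta_{v_0}(R_\infty)+o(1)$ in this limit. By Lemma \ref{L6} again and the continuity of $\omega$ and $D$, the right-hand sides of \eqref{up}, \eqref{low} are both of the form
\[
(1+o(1))\,\frac1\pi\left(\frac{t^2}\pi\right)^{n/2}e^{-t^2}D(v).
\]

Insert this and \eqref{mgf} into \eqref{red}. We obtain the asserted expression as an upper bound, with $U$ replaced by $U_\eta$, and as a lower bound, with $U$ replaced by $\{1-q\le t^{-7/6}\}$. These replacements do not affect the asymptotics. Indeed, a ball of radius $1/t$ about a point of $\Sigma_0$ contributes at least $\exp(-Ct^{2/3})$ to the integral in Proposition \ref{P}, while the set where $1-q>t^{-7/6}$ contributes at most $\exp(-t^{5/6}/2+Ct^{2/3})$. Sending $t\to\infty$ and then $\epsilon\to0$ completes the proof.
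\end{proof}

\section{Invariant noise and other examples}
\begin{proof}[Proof of Corollary \ref{CI}]
The $A_k$ span the Hermitian matrices, so (S) holds. Expanding $vv^*$ in the orthonormal basis, we find that $M(v)=(1-\rho)vv^*+\rho$. Thus $q\equiv1$ and $M_1=\rho$, and \eqref{hess} shows that $M_2=1$. If $s(s+1)=2\rho$, $s\ge0$, then
\[
\prod_{j\ge1}(1-\tau_j\rho)=\prod_{j\ge1}\frac{(j-s)(j+1+s)}{j(j+1)}=\frac{\sin\pi s}{\pi s(s+1)}=F(\rho).
\]
Since $\prod_{j\ge2}(1-\tau_j)=1/3$, we have $D=(3F(\rho))^{n/2}$. The volume of $\Sigma$ is
\[
\frac{|S^{\beta N-1}|}{|S^{\beta-1}|}=\pi^{n/2}\,\frac{\Gamma(\beta/2)}{\Gamma(\beta N/2)},
\]
so Theorem \ref{TL} gives the formula for $\N$. The relation $L\N(-a_L)\to1$ now says that
\[
\frac83a_L^{3/2}=\log(C_0L)+\frac\gamma3\log\Bigl(\frac38\log L\Bigr)+o(1).
\]
If $-E=a_L+x/(4\sqrt{a_L})$, then $\frac83(-E)^{3/2}=\frac83a_L^{3/2}+x+o(1)$. The last claim thus follows from Theorem \ref{TP}.
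\end{proof}
In the remaining examples, $\F=\R$. For the \textit{Anderson model on a strip}, $A_k$ is the projection onto the $k$th coordinate axis, and $V$ is an arbitrary transverse Hamiltonian. Then $q(v)=\sum v_k^4$, the set $\Sigma_0$ consists of the $N$ axes, and (S) holds. At each of these points, $M_1=M_2=0$ and $D=1$. Laplace's method and \eqref{hess} give
\[
\N(-\kappa^2)\sim\N_1(\kappa)\sum_{k=1}^Ne^{-4\kappa V_{kk}} .
\]
So the hopping between the channels does not even change the constant.

The invariant models are much more sensitive. Start from the noise of Corollary \ref{CI} with $\rho=0$ and $V=0$, and multiply the variance of a single matrix entry by $1-\alpha$, where $0<\alpha<1$. The covariance remains non-degenerate.

If $N=2$ and we do this to the $(2,2)$ entry, then $q(v)=1-\alpha v_2^4$. The only maximum is the first axis, where $D=\sqrt3$. Since $\int_\R e^{-x^4}\,dx=2\Gamma(5/4)$, Theorem \ref{TL} yields
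\[
\frac{\N(-\kappa^2)}{\N_1(\kappa)}\sim\frac{8\,\Gamma(5/4)}{\sqrt\pi}\left(\frac3{8\alpha}\right)^{1/4}\kappa^{3/4}.
\]

If $N=3$ and we weaken the $(2,3)$ entry, and with it the $(3,2)$ entry, then $q(v)=1-2\alpha v_2^2v_3^2$. Now $\Sigma_0$ consists of two circles that cross at the first axis, where $D=3$. Put $\Lambda=16\alpha\kappa^3/3$. The part of the integral away from the crossing is $O(\Lambda^{-1/2})$. On the other hand, the integral of $e^{-\Lambda x^2y^2}$ over a fixed square centered at the origin is asymptotic to $\sqrt{\pi/\Lambda}\,\log\Lambda$. So the crossing dominates, and
\[
\frac{\N(-\kappa^2)}{\N_1(\kappa)}\sim12\sqrt{\frac3{\pi\alpha}}\;\kappa^{3/2}\log\kappa .
\]

\end{document}
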